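\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,a4wide,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{\sc Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ainf}{\mathrm{A}_\infty}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\diam}{diam}

\title[The multiplihedra and the contraction principle]{The diagonal of the multiplihedra and \\ the contraction principle}
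\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Laplante-Anfossi and Mazuir that the Forcey--Loday multiplihedra form an operadic bimodule over the Loday associahedra, compatibly with their cellular diagonals.
The structure maps come from Banach's fixed point theorem: averaging over the two components of the diagonal is a contraction, because the diagonal is cellular.
We also derive their formula for the image of the diagonal by decomposing a flow into cycles.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The associahedra and the multiplihedra are the cell complexes with which J.~Stasheff described homotopy associative products and the maps between them \cite{Sta63,Sta70}.
They were given convex realizations with integer coordinates, denoted by $\K_n$ and $\J_n$, by J.-L.~Loday \cite{Lod04} and S.~Forcey \cite{For08}.
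To form tensor products of $\Ainf$-algebras and of $\Ainf$-morphisms, one needs cellular approximations of their diagonals which respect the grafting of trees.

On cellular chains, such diagonals go back to S.~Saneblidze and R.~Umble \cite{SU04}; see also \cite{MS06} for the associahedra.
On the polytopes themselves there is a further difficulty.
A facet is combinatorially, but in general not affinely, a product of smaller members of the two families, so the grafting maps have to be constructed as well.
This was done for the associahedra by N.~Masuda, H.~Thomas, A.~Tonks and B.~Vallette \cite{MTTV21}, and for the multiplihedra by G.~Laplante-Anfossi and T.~Mazuir \cite{LM22}.
We give new proofs of the two theorems of the latter paper, for the same polytopes and the same maps.
\begin{enumerate}
\item The $\J_n$ form an operadic bimodule over the $\K_n$, and their diagonals form a morphism of bimodules (Theorem~\ref{thm:main}).
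\item The pairs of faces in the image of the diagonal are given by an explicit combinatorial rule (Theorem~\ref{thm:formula}).
\end{enumerate}
The operad structure on the $\K_n$ is constructed along the way. We do not revisit the algebraic applications and the sign computations of \cite[Sections~4--5]{LM22}.

The proof in \cite{LM22} has two main inputs.
The diagonal and its image are obtained by lifting $\J_n$ to a generalized permutahedron \cite{AD13}, applying the theory of fundamental hyperplane arrangements of \cite{LA22}, which rests on fiber polytopes \cite{BS92}, and projecting back.
The bimodule structure requires \emph{transition maps}, that is, homeomorphisms between two realizations which commute with the diagonals.
For these, \cite{LM22} appeals to the construction of \cite[Sections~3.1--3.2]{MTTV21}, which goes through the finer and finer subdivisions induced by the iterates of the diagonal.
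The later classification of geometric operadic diagonals in \cite{DLPS23} takes place in the same framework.

Our main observation replaces this construction by one inequality.
Write the diagonal as $z\mapsto(z^-,z^+)$, and let $F_z$ be the smallest face containing $z$.
Cellularity reads
\[\dim F_{z^-}+\dim F_{z^+}\leq \dim F_z \ . \]
It follows at once that the operator $Ah(z)=\frac12\big(h(z^-)+h(z^+)\big)$ halves the norm $\sup |h(z)|/\dim F_z$ on maps which vanish at the vertices.
The transition map is a fixed point of $A$, and its existence, continuity and uniqueness all come from this estimate.
The first input is avoided too.
We define the diagonal by the lexicographic order, which needs no genericity hypothesis and respects faces and products.
One lemma on directed cycles then identifies it with the diagonal of \cite{LM22} and computes its image.
Apart from Banach's theorem, we use only textbook facts about polytopes.

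Several ideas are taken from earlier work.
The pointwise description of the diagonal, the averaging of its iterates, the use of weights, and the deduction of the operadic axioms from a uniqueness statement are due to \cite{MTTV21}.
Point~(1) of Proposition~\ref{prop:diagonal} is the lexicographic form of a criterion from \cite{MTTV21} and \cite[Section~1.2]{LA22}.
The Minkowski sums and normal fans of Section~\ref{sec:I} are known from \cite{Pos09,AD13,CP22}.
The vectors in Lemma~\ref{lem:cycles} were found in \cite[Section~3.1]{LA22}.
Our proof of that lemma is the classical decomposition of flows \cite{FF62}, and directed cycles are also used in \cite{DLPS23} to describe the faces of diagonals of permutahedra.

\subsection*{Layout}
Section~\ref{sec:I} describes the polytopes and their tangent cones.
Section~\ref{sec:II} contains the contraction argument and the proof of Theorem~\ref{thm:main}.
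Theorem~\ref{thm:formula} is proved in Section~\ref{sec:III}.

\subsection*{Conventions}
Operads are non-symmetric, faces are non-empty, and $[n]\coloneqq\{1,\ldots,n\}$.
Our reference for polytopes is \cite{Zie95}.
We write $P^c$ for the face of $P$ on which $\langle c,-\rangle$ is maximal.
The \emph{normal cone} $\Nor(F)$ of a face $F$ is the closure of $\{c \mid P^c=F\}$.
The \emph{tangent cone} $\Tan(F)$ consists of the vectors $d$ with $\langle c,d\rangle\leq 0$ for all $c\in\Nor(F)$.
Thus $d\in\Tan(F_x)$ if and only if $x+\varepsilon d\in P$ for all small $\varepsilon>0$, and $F\subset G$ implies $\Tan(F)\subset\Tan(G)$.

\section{Realizations of the associahedra and multiplihedra}
\label{sec:I}

We recall the two families of polytopes and read off their faces and tangent cones from a Minkowski sum.
The results of this section are known, and proofs are included for completeness.

\subsection{Trees and grafting}

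Trees are planar and rooted, with the root at the bottom, and every vertex has at least two inputs.
The \emph{trivial tree} has one leaf and no vertex.
We number the leaves from $1$ to $n$, and write $a\wedge b$ for the vertex at which the leaves $a<b$ meet.
We call $i\in[n-1]$ a \emph{gap} of the vertex $i\wedge(i+1)$.
The \emph{nest} of a vertex is the set of its gaps and of the gaps of all vertices above it.
We write $N_i$ for the nest of $i\wedge(i+1)$, which is the smallest nest containing $i$.
The nests of a tree form the corresponding nesting of \cite[Section~3.1]{LM22}.

\begin{definition}[2-colored tree]
A \emph{2-colored tree} is a tree whose vertices are blue, purple or red, in such a way that every vertex above a blue or purple one is blue.
It is \emph{atomic} if it is binary and has no purple vertex.
A nest has the color of its vertex.
\end{definition}

The cut of \cite{LM22} runs through the purple vertices and separates the blue vertices from the red ones.
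An atomic tree \emph{refines} $t$ if it is obtained by substituting a blue binary tree for each blue vertex of $t$, a red binary tree for each red vertex, and an atomic tree for each purple vertex.
Binary refinements of an uncolored tree are defined in the same way.

Let $u,v$ be binary trees and let $x,x_1,x_2,\ldots$ be atomic trees.
We write $u\circ_i v$ for the grafting of $v$ on the $i$th leaf of $u$, and likewise $x\circ_i v$, where $v$ is painted blue.
We write $u(x_1,\ldots,x_k)$ for the grafting of the $x_j$ on the $k$ leaves of $u$, where $u$ is painted red.
The trivial tree acts as a unit, and an iterated grafting does not depend on the order in which it is performed.
Denoting numbers of leaves by $|\cdot|$, this means that
\begin{equation}\label{eq:axioms}
\begin{aligned}
(x\circ_i u)\circ_{i+j-1}v&=x\circ_i(u\circ_j v) \ ,\\
(x\circ_j v)\circ_i u&=(x\circ_i u)\circ_{j+|u|-1}v \qquad (i<j) \ ,\\
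(u\circ_i v)(x_1,\ldots,x_k)&=u\big(x_1,\ldots,v(x_i,\ldots,x_{i+|v|-1}),\ldots,x_k\big) \ ,\\
u(x_1,\ldots,x_k)\circ_{|x_1|+\cdots+|x_{l-1}|+j}v&=u(x_1,\ldots,x_l\circ_j v,\ldots,x_k) \ .
\end{aligned}
\end{equation}
With the unit laws, these are the axioms of an \emph{operadic bimodule}.
The first two also hold for an uncolored $x$, and with the unit laws they are the axioms of an \emph{operad}.

\subsection{Loday and Forcey--Loday realizations}

Let $\omega\in\RR_{>0}^n$ be a \emph{weight} on the leaves of a binary or atomic tree $t$.
Let $\alpha_i$ and $\beta_i$ be the total weights above the left and right inputs of the vertex with gap~$i$.
We denote by $M(t,\omega)\in\RR^{n-1}$ the point whose $i$th coordinate is $2\alpha_i\beta_i$ if this vertex is red, and $\alpha_i\beta_i$ otherwise.

\begin{definition}[Weighted realizations]
The \emph{Loday associahedron} $\K_\omega$ is the convex hull of the points $M(t,\omega)$ for $t$ binary.
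The \emph{Forcey--Loday multiplihedron} $\J_\omega$ is the convex hull of the points $M(t,\omega)$ for $t$ atomic.
When $\omega=(1,\ldots,1)$, we write $M(t)$, $\K_n$ and $\J_n$.
\end{definition}

\begin{definition}[Arrows of a tree]
The \emph{arrows} of a 2-colored tree with $n$ leaves are the following ordered pairs of elements of $[n]$, where $i,j\in[n-1]$ are distinct:
\[ i\to j \ \text{ if } i\in N_j \ , \qquad i\to n \ \text{ if $N_i$ is blue or purple} \ , \qquad n\to i \ \text{ if $N_i$ is purple or red} \ . \]
An uncolored tree has only the arrows of the first kind.
\end{definition}

Let $e_1,\ldots,e_{n-1}$ be the standard basis of $\RR^{n-1}$.
We set $e_n\coloneqq 0$, and $c_n\coloneqq 0$ for a linear form $c\in\RR^{n-1}$.

\begin{proposition}\label{prop:faces}
The faces $F_t$ of $\J_\omega$ are indexed by the 2-colored trees $t$ with $n$ leaves, and those of $\K_\omega$ by the uncolored ones.
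The vertices of $F_t$ are the points $M(s,\omega)$ with $s$ refining $t$, and
\[\Nor(F_t)=\{c \mid c_i\leq c_j \text{ for all arrows } i\to j \text{ of } t\} \ , \qquad \Tan(F_t)=\cone\{e_i-e_j \mid i\to j\} \ . \]
In particular, the normal fans do not depend on $\omega$.
\end{proposition}

\begin{proof}
Given $c\in\RR^{n-1}$, build a tree $t(c)$ as follows.
The gaps of the root are the indices in $[n-1]$ at which $c$ is maximal, and the subtrees are built in the same way from the remaining intervals.
Color a vertex blue, purple or red according as $c$ is negative, zero or positive on its gaps.
Then $t(c)=t$ if and only if $c$ is constant on the gaps of each vertex of $t$, increases strictly towards the root, and has the signs prescribed by the colors.
For every $t$ these conditions define a non-empty set, whose closure is the first cone of the statement.

Consider the Minkowski sum
\[\Sigma\coloneqq\sum_{1\leq a<b\leq n}\omega_a\omega_b\,\Sigma_{ab} \ , \qquad \Sigma_{ab}\coloneqq\conv\{e_i,2e_i \mid a\leq i<b\} \ . \]
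Among the indices $a\leq i<b$, those which maximize $c_i$ are the ones that are gaps of $a\wedge b$ in $t(c)$.
The vertices of $\Sigma_{ab}^c$ are the corresponding $e_i$ if $a\wedge b$ is blue, the $2e_i$ if it is red, and both if it is purple.
So $t(c)$ determines all the $\Sigma_{ab}^c$.
Conversely, $\Sigma_{1n}^c$ determines the gaps and the color of the root, and the subtrees are recovered in the same way.
The normal fan of a Minkowski sum is the common refinement of those of the summands.
Hence $\Sigma^c=\Sigma^{c'}$ if and only if $t(c)=t(c')$.
This gives the faces of $\Sigma$, their normal cones and, by polarity, their tangent cones.

The vertices of $\Sigma^c$ are the $\Sigma^{c'}$ for generic $c'$ close to $c$.
Such a perturbation keeps the strict inequalities and breaks the ties at each vertex arbitrarily, including ties with $0$.
So $t(c')$ runs through the refinements of $t(c)$, and adding up the summands gives $\Sigma^{c'}=\{M(t(c'),\omega)\}$.
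The case $c=0$ shows that $\Sigma=\J_\omega$.
For $\K_\omega$, omit the colors and the points $2e_i$.
\end{proof}

For $p+q+r=n=i_1+\cdots+i_k$, with $p,r\geq0$ and $q,k,i_1,\ldots,i_k\geq 1$, consider the weights
\[\overline\omega\coloneqq(\underbrace{1,\ldots,1}_{p},q,\underbrace{1,\ldots,1}_{r}) \ , \qquad \widehat\omega\coloneqq\sqrt2\,(i_1,\ldots,i_k) \ , \]
and the maps with values in $\RR^{n-1}$
\begin{align*}
\Theta_{p,q,r}(x,y)&\coloneqq(x_1,\ldots,x_p,y,x_{p+1},\ldots,x_{p+r}) \ , && y\in\RR^{q-1} \ ,\\
\Theta^{i_1,\ldots,i_k}(x,y^1,\ldots,y^k)&\coloneqq(y^1,x_1,y^2,\ldots,x_{k-1},y^k) \ , && y^j\in\RR^{i_j-1} \ .
\end{align*}
These maps are \emph{shuffles}: they permute the coordinates and keep their order within each factor.

\begin{lemma}\label{lem:facets}
The map $\Theta_{p,q,r}$ sends $\K_{\overline\omega}\times\K_q$ onto a face of $\K_n$, and $\J_{\overline\omega}\times\K_q$ onto a face of $\J_n$.
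The map $\Theta^{i_1,\ldots,i_k}$ sends $\K_{\widehat\omega}\times\J_{i_1}\times\cdots\times\J_{i_k}$ onto a face of $\J_n$.
On vertices, these maps are the grafting of trees.
\end{lemma}

\begin{proof}
In $\overline\omega$ and $\widehat\omega$, the weight of a leaf records the number of leaves grafted on it, and the factor $\sqrt2$ doubles the coordinates of the vertices which are painted red.
The definition of $M$ therefore gives
\begin{align*}
\Theta_{p,q,r}\big(M(u,\overline\omega),M(v)\big)&=M(u\circ_{p+1}v) \ ,\\
\Theta^{i_1,\ldots,i_k}\big(M(u,\widehat\omega),M(x_1),\ldots,M(x_k)\big)&=M\big(u(x_1,\ldots,x_k)\big) \ .
\end{align*}
The trees on the right run through the refinements of the corresponding grafting of corollas, a corolla with one leaf being the trivial tree.
By Proposition~\ref{prop:faces}, they label the vertices of a face.
\end{proof}

\section{Diagonal and operadic bimodule structure}
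\label{sec:II}

We define a diagonal on an arbitrary polytope and construct the transition maps as fixed points.
We then check that on the multiplihedra this diagonal is the one of \cite{LM22}, and prove the main theorem.

\subsection{The lexicographic diagonal}

As in \cite{MTTV21,LM22}, a \emph{morphism} $P\to P'$ of $\Poly$ is a homeomorphism from the polytope $P$ onto a subcomplex of the polytope $P'$, such that the preimages of the faces of this subcomplex form a polytopal subdivision of $P$.

A non-zero vector is \emph{positive} if its first non-zero coordinate is positive.
This defines the lexicographic order, for which every non-empty compact set has a greatest element.

\begin{definition}[Lexicographic diagonal]
For a point $z$ of a polytope $P\subset\RR^m$, let $\delta(z)$ be the greatest vector $d$ such that $z-d$ and $z+d$ lie in $P$.
We set $z^\pm\coloneqq z\pm\delta(z)$ and
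\[\triangle=\triangle_P : P\to P\times P \ , \qquad z\mapsto(z^-,z^+) \ . \]
A map $f:P\to P'$ \emph{commutes with the diagonals} if $f(z^\pm)=f(z)^\pm$ for all $z\in P$.
\end{definition}

The map $\triangle$ is a section of the midpoint map $\mu(x,y)\coloneqq\frac12(x+y)$.
For two faces $F,G$ of $P$, we set
\[C(F,G)\coloneqq\big(-\Tan(F)\big)\cap\Tan(G) \ . \]

\begin{proposition}\label{prop:diagonal}
Let $P$ be a polytope.
\begin{enumerate}[leftmargin=*]
\item A pair $(x,y)\in P\times P$ lies in $\Ima\triangle$ if and only if $C(F_x,F_y)$ contains no positive vector. In this case $F_x\times F_y\subset\Ima\triangle$.
\item For all $z\in P$, we have $z^\pm\in F_z$ and
\begin{equation}\label{eq:dim}
\dim F_{z^-}+\dim F_{z^+}\leq\dim F_z \ .
\end{equation}
\item The map $\triangle$ is a morphism of $\Poly$. It is homotopic to $z\mapsto(z,z)$ and agrees with it on vertices.
\end{enumerate}
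\end{proposition}

\begin{proof}
(1) The pairs with the same midpoint as $(x,y)$ are the $(x-d,y+d)$.
So $(x,y)\notin\Ima\triangle$ if and only if $x-d$ and $y+d$ lie in $P$ for some positive $d$.
Up to rescaling $d$, this says that $C(F_x,F_y)$ contains a positive vector.
The last claim holds because $C(F,G)$ shrinks with $F$ and $G$.

(2) A face which contains the midpoint of a segment of $P$ contains the segment.
Hence $F_{z^\pm}\subset F_z$.
The linear map $\mu$ is injective on $\Ima\triangle$, so by (1) it embeds $F_{z^-}\times F_{z^+}$ in $F_z$.

(3) By (1), the set $\Ima\triangle$ is a subcomplex of $P\times P$, and so is compact.
The continuous bijection $\mu:\Ima\triangle\to P$ is thus a homeomorphism, with inverse $\triangle$.
Being linear, it carries the faces of this subcomplex to a polytopal subdivision of $P$.
A homotopy is given by $(z-s\delta(z),z+s\delta(z))$ for $0\leq s\leq1$, and $\delta$ vanishes on vertices by~(2).
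\end{proof}

\begin{lemma}\label{lem:shuffle}
The inclusion of a face commutes with the diagonals.
If $\Theta$ is a shuffle, then in the polytope $\Theta(P_1\times\cdots\times P_k)$ we have $\Theta(z_1,\ldots,z_k)^\pm=\Theta(z_1^\pm,\ldots,z_k^\pm)$.
In particular, the diagonal of a product is computed factor by factor.
\end{lemma}

\begin{proof}
The first claim follows from $z^\pm\in F_z$.
For the second, suppose that $z_j\pm d_j\in P_j$ for all $j$, so that each $\delta(z_j)-d_j$ is zero or positive.
Their shuffle is then zero or positive, since its first non-zero coordinate is the first non-zero coordinate of one of them.
Hence $\Theta(d_1,\ldots,d_k)\leq\Theta(\delta(z_1),\ldots,\delta(z_k))$.
\end{proof}

\subsection{Transition maps as fixed points}

For a map $h$ from $P$ to a Euclidean space, we set
\[Ah(z)\coloneqq\tfrac12\big(h(z^-)+h(z^+)\big) \ . \]
If $h$ is bounded and vanishes on the vertices, we let $\|h\|$ be the least $\lambda\geq0$ such that $|h(z)|\leq\lambda\dim F_z$ for all $z\in P$.
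This norm is equivalent to the uniform one, as $\|h\|\leq\sup|h|\leq\|h\|\dim P$.
By \eqref{eq:dim}, we have
\[|Ah(z)|\leq\tfrac12\|h\|\big(\dim F_{z^-}+\dim F_{z^+}\big)\leq\tfrac12\|h\|\dim F_z \ , \]
that is,
\begin{equation}\label{eq:contraction}
\|Ah\|\leq\tfrac12\|h\| \ .
\end{equation}

\begin{proposition}\label{prop:transition}
Let $P$ and $P'$ be polytopes.
\begin{enumerate}[leftmargin=*]
\item Two maps $P\to P'$ which commute with the diagonals and agree on the vertices are equal.
\item Suppose that $P$ and $P'$ have the same normal fan, and let $F\mapsto F'$ be the resulting bijection between their faces.
Then there is a unique homeomorphism $\tr:P\to P'$ which commutes with the diagonals and satisfies $\tr(F)=F'$ for all $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $f$ commutes with the diagonals, then $Af(z)=\frac12(f(z)^-+f(z)^+)=f(z)$.
The difference $h$ of the two maps thus satisfies $Ah=h$, and $h=0$ by \eqref{eq:contraction}.

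(2) Let $X$ be the set of continuous maps $f:P\to P'$ with $f(F)\subset F'$ for all faces $F$.
It contains the simplicial isomorphism between the barycentric subdivisions.
Its elements agree on the vertices and it is closed under uniform limits, so it is complete for the distance $\|f-g\|$.
The operator $A$ preserves $X$, because $\triangle$ is continuous, $z^\pm\in F_z$, and the faces of $P'$ are convex.
By \eqref{eq:contraction} and Banach's theorem, it has a fixed point $f\in X$.

Corresponding faces have the same tangent cones.
By Proposition~\ref{prop:diagonal}(1), the face $(F_{z^-})'\times(F_{z^+})'$ therefore lies in $\Ima\triangle_{P'}$.
It contains the pair $(f(z^-),f(z^+))$, whose midpoint is $Af(z)=f(z)$.
This pair must then be $\triangle_{P'}(f(z))$, so $f$ commutes with the diagonals.

Exchanging $P$ and $P'$ gives a map $g$ in the other direction.
By (1), the composites $gf$ and $fg$ are identities.
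So $\tr\coloneqq f$ is a homeomorphism with $\tr(F)=F'$, and it is unique by (1).
\end{proof}

\subsection{Comparison with good orientation vectors}

A vector $\vec v$ \emph{orients $P$ positively} if it is perpendicular to no edge of any of the polytopes $P\cap(2z-P)$, $z\in P$.
It then induces the diagonal which sends $z$ to the pair formed by the minimizer and the maximizer of $\langle\vec v,-\rangle$ on $P\cap(2z-P)$.
The diagonals of $\K_\omega$ and $\J_\omega$ in \cite{LM22} are induced by any \emph{good orientation vector}, that is, any $\vec v\in\RR_{>0}^{n-1}$ with $v_i\geq2v_{i+1}$ for $1\leq i\leq n-2$.

Let $D(n)$ be the set of pairs $(I,J)$ of disjoint non-empty subsets of $[n]$ with $|I|=|J|$ and $\min(I\cup J)\in I$.
We write $e_I\coloneqq\sum_{i\in I}e_i$, still with $e_n=0$.
For $(I,J)\in D(n)$ the vector $e_I-e_J$ is positive, since $\min(I\cup J)<n$.

\begin{lemma}\label{lem:cycles}
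For any two faces $F_t,F_{t'}$ of $\J_\omega$, or of $\K_\omega$, the cone $C(F_t,F_{t'})$ is generated by those vectors $\pm(e_I-e_J)$, $(I,J)\in D(n)$, which it contains.
\end{lemma}

\begin{proof}
Let $d\in C(F_t,F_{t'})$.
By Proposition~\ref{prop:faces}, we can write $-d$ and $d$ as non-negative combinations of the vectors $e_i-e_j$, over the arrows of $t$ and of $t'$ respectively.
View the coefficients as a flow on the directed graph with nodes $[n]$ whose arrow set is the disjoint union of the two sets of arrows.
As the two combinations add up to $0$, inflow equals outflow at each node $i<n$, and hence also at $n$.
Such a flow is a non-negative combination of simple directed cycles: follow arrows with non-zero flow until a node repeats, subtract the largest possible multiple of the cycle found, and start again.

For such a cycle $Z$, let $d_Z$ be the sum of the $e_i-e_j$ over its arrows coming from $t'$.
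Then $d$ is a non-negative combination of the $d_Z$.
The other arrows of $Z$ add up to $-d_Z$, so $d_Z\in C(F_t,F_{t'})$.
The arrows of a simple cycle have distinct tails and distinct heads.
After cancellation we thus have $d_Z=e_I-e_J$, with $I$ and $J$ disjoint and of the same size.
Either both are empty, or one of $(I,J)$ and $(J,I)$ is in $D(n)$.
\end{proof}

\begin{proposition}\label{prop:good}
Every good orientation vector $\vec v$ orients $\K_\omega$ and $\J_\omega$ positively, and induces the lexicographic diagonal.
\end{proposition}

\begin{proof}
Since $v_i>\sum_{j>i}v_j$, we have $\langle\vec v,e_I-e_J\rangle>0$ for all $(I,J)\in D(n)$.
Let $P$ be one of the two polytopes and let $R\coloneqq P\cap(2z-P)$.
The tangent cone of $R$ at a vertex $y$ is $C(F_{2z-y},F_y)$, and the edges at $y$ span its extreme rays.
By Lemma~\ref{lem:cycles}, each edge is parallel to some $e_I-e_J$, and so is not perpendicular to $\vec v$.
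At the vertex $y=z^+$, the cone contains no positive vector, so it is generated by vectors $-(e_I-e_J)$.
Hence $z^+$ maximizes $\langle\vec v,-\rangle$ on $R$, and its reflection $z^-$ minimizes it.
\end{proof}

\subsection{The operadic bimodule}

By Propositions~\ref{prop:faces} and~\ref{prop:transition}, any two Loday associahedra with the same number of leaves are related by a transition map $\tr$ which preserves the labels of the faces.
The same holds for Forcey--Loday multiplihedra.

\begin{definition}[Structure maps]\label{def:structure}
With the notation of Lemma~\ref{lem:facets}, we set
\begin{align*}
\circ_{p+1}&\coloneqq\Theta_{p,q,r}(\tr\times\id) \ : \ \K_{p+1+r}\times\K_q\longrightarrow\K_{\overline\omega}\times\K_q\longrightarrow\K_n \ ,\\
\circ_{p+1}&\coloneqq\Theta_{p,q,r}(\tr\times\id) \ : \ \J_{p+1+r}\times\K_q\longrightarrow\J_{\overline\omega}\times\K_q\longrightarrow\J_n \ ,\\
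\gamma_{i_1,\ldots,i_k}&\coloneqq\Theta^{i_1,\ldots,i_k}(\tr\times\id) \ : \ \K_k\times\textstyle\prod_j\J_{i_j}\longrightarrow\K_{\widehat\omega}\times\prod_j\J_{i_j}\longrightarrow\J_n \ .
\end{align*}
\end{definition}

By Proposition~\ref{prop:good} and the uniqueness of $\tr$, these are the partial compositions of \cite{MTTV21} and the action-composition maps of \cite[Section~2.5]{LM22}.
(The factor $\sqrt2$ in $\widehat\omega$ appears in \cite[Section~1.2]{LM22} and is left implicit in the definition of $\gamma$ there.)

\begin{theorem}[{\cite[Theorem~1]{LM22}}]\label{thm:main}
The maps of Definition~\ref{def:structure} make $\{\K_n\}_{n\geq1}$ an operad in $\Poly$, whose diagonal is a morphism of operads. Moreover:
\begin{enumerate}[leftmargin=*]
\item they make $\{\J_n\}_{n\geq1}$ an operadic bimodule over $\{\K_n\}$ in $\Poly$;
\item the diagonals $\J_n\to\J_n\times\J_n$ are a morphism of operadic bimodules in $\Poly$, where $\{\K_n\}$ acts on $\{\J_n\times\J_n\}$ through its own diagonal.
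\end{enumerate}
\end{theorem}

\begin{proof}
Call \emph{face map} a homeomorphism from a polytope onto a face of another one, which matches the faces of its source with those of its image and commutes with the diagonals.
Face maps are morphisms of $\Poly$ and are stable under composition.
By Lemma~\ref{lem:shuffle}, they are stable under products and include the permutations of factors.
The maps $\tr$ are face maps, and so are the maps $\Theta$ by Lemmas~\ref{lem:facets} and~\ref{lem:shuffle}.
Hence the structure maps are face maps, and on vertices they are the grafting of trees.

Take the point $\K_1$ as the unit.
Each axiom of an operad or of an operadic bimodule asserts the equality of two face maps defined on a product of associahedra and multiplihedra.
The vertices of this product are tuples of trees, on which the axiom holds by \eqref{eq:axioms} and the unit laws for trees.
By Proposition~\ref{prop:transition}(1), it holds everywhere.
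This gives the operad structure and Point~(1).

Since the structure maps commute with the diagonals, we have
\[(x\circ_i a)^\pm=x^\pm\circ_i a^\pm \qquad\text{and}\qquad \gamma(a;x_1,\ldots,x_k)^\pm=\gamma(a^\pm;x_1^\pm,\ldots,x_k^\pm) \ . \]
For $x$ in an associahedron, the first identity says that $\triangle$ is a morphism of operads.
So $\{\J_n\times\J_n\}$ is a bimodule over $\{\K_n\}$, in which $a$ acts by $a^-$ on the first factor and by $a^+$ on the second.
Its structure maps are morphisms of $\Poly$, being products of a diagonal with identities followed by face maps.
The two identities above are then exactly Point~(2).
\end{proof}

\begin{remark}
The contraction also computes the structure maps.
Let $f:P\to P'$ be one of them, and choose a vertex $b(z)$ of $F_z$ for each $z\in P$.
Applying \eqref{eq:contraction} $m$ times to $f-f\circ b$ gives
\[\Big|f(z)-2^{-m}\sum_{\varepsilon\in\{-,+\}^m}f\big(b(z^{\varepsilon_1\cdots\varepsilon_m})\big)\Big|\leq2^{-m}\dim P\cdot\diam P' \ , \]
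and each term of the sum is obtained by grafting trees.
\end{remark}

\section{Cellular image of the diagonal}
\label{sec:III}

Proposition~\ref{prop:diagonal} and Lemma~\ref{lem:cycles} already determine the image of the diagonal.
To obtain the formula of \cite{LM22}, it remains to describe the tangent cones by inequalities.

\subsection{Tangent cones and nests}

For a 2-colored tree $t$ with $n$ leaves, let $B(t)$ be the set of its blue nests.
Let $Q(t)$ consist of the sets obtained as the union of all the blue nests, all the purple nests, and any number of red nests, possibly none.
For a tangent vector $d\in\RR^{n-1}$ and $S\subset[n]$, we put
\[d_n\coloneqq-(d_1+\cdots+d_{n-1}) \qquad\text{and}\qquad d(S)\coloneqq\sum_{i\in S}d_i \ . \]

\begin{lemma}\label{lem:inequalities}
A vector $d$ lies in the tangent cone of the face $F_t$ of $\J_\omega$ if and only if $d(B)\geq0$ for all $B\in B(t)$ and $d(Q\cup\{n\})\geq0$ for all $Q\in Q(t)$.
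\end{lemma}

\begin{proof}
Call $S\subset[n]$ \emph{closed} if $j\in S$ and $i\to j$ imply $i\in S$.
By the definition of the arrows, the closed sets which do not contain $n$ are the unions of blue nests, and such a union can be taken disjoint.
The closed sets which contain $n$ are the $Q\cup\{n\}$ with $Q\in Q(t)$.
So the inequalities of the statement say that $d(S)\geq0$ for every closed set $S$.

They hold for the generators $e_i-e_j$ of $\Tan(F_t)$.
Conversely, suppose that they hold for $d$, and let $c\in\Nor(F_t)$.
Let $\lambda_1<\cdots<\lambda_m$ be the values taken by $c_1,\ldots,c_{n-1}$ and $c_n=0$.
The sets $S_l\coloneqq\{i\in[n]\mid c_i\leq\lambda_l\}$ are closed, and $d([n])=0$.
Summation by parts gives
\[\langle c,d\rangle=-\sum_{l<m}(\lambda_{l+1}-\lambda_l)\,d(S_l)\leq0 \ , \]
so $d\in\Tan(F_t)$.
\end{proof}

\subsection{The formula}

\begin{theorem}[{\cite[Theorem~2]{LM22}}]\label{thm:formula}
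Let $t$ and $t'$ be 2-colored trees with $n$ leaves.
The face $F_t\times F_{t'}$ lies in the image of the diagonal of $\J_n$ if and only if, for every $(I,J)\in D(n)$, at least one of the following holds:
\begin{align*}
&\exists\, B\in B(t) \ , && |B\cap I|>|B\cap J| \ ;\\
&\exists\, Q\in Q(t) \ , && |(Q\cup\{n\})\cap I|>|(Q\cup\{n\})\cap J| \ ;\\
&\exists\, B'\in B(t') \ , && |B'\cap I|<|B'\cap J| \ ;\\
&\exists\, Q'\in Q(t') \ , && |(Q'\cup\{n\})\cap I|<|(Q'\cup\{n\})\cap J| \ .
\end{align*}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:diagonal}(1), the face lies in the image if and only if $C(F_t,F_{t'})$ contains no positive vector.
A non-negative combination of vectors which are not positive is not positive.
By Lemma~\ref{lem:cycles}, the condition therefore says that for every $(I,J)\in D(n)$, the vector $d=e_I-e_J$ satisfies $-d\notin\Tan(F_t)$ or $d\notin\Tan(F_{t'})$.
As $|I|=|J|$, we have $d(S)=|S\cap I|-|S\cap J|$ for all $S\subset[n]$.
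Lemma~\ref{lem:inequalities} turns the first alternative into the first two lines of the statement, and the second into the last two.
\end{proof}

\end{document}
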